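\documentclass[aps,prmaterials,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bff}{\mathbf f}
\newcommand{\bK}{\mathbf K}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Surface topography of alkali silicate glasses: Influence of frozen stresses and thermal history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using linearized fracture mechanics and fluctuating hydrodynamics, we derive the height-height correlation function $\Delta z(r)$ of the fracture surface (FS) and the melt-formed surface (MS) of a glass. For the FS of alkali silicates, simulations give $\Delta z\propto\ln r$ below 10~nm. The same law has been predicted at large distances for solids whose residual stresses have $1/r^3$ correlations, as those of glasses do. We show that this prediction is incorrect: For a quasi-static crack, mechanical equilibrium removes one logarithm, so that $(\Delta z)^2\simeq B\ln r$ for every composition. We find that thermally frozen stresses act on a crack as an exactly white noise, and we obtain their contribution to $B$ in closed form. It is a lower bound on $B$ with no adjustable parameter. For the MS we obtain $\Delta z(r)$ for an arbitrary thermal history, with an explicit bound on viscoelastic corrections. The logarithm of the frozen capillary wave theory is exact only for an instantaneous quench. Otherwise each length scale freezes at its own temperature, which lies above the one at which the bulk shear stress freezes.
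\end{abstract}

\maketitle

\section{Introduction}

The roughness of a glass surface limits the performance of optical fibers and resonators, and it records how the glass was formed or how it broke~\cite{bresson,suresh,pallares}. It is usually characterized by $\Delta z(r)$, the root mean square difference in height between two points at distance $r$. To connect the nanometers accessible to simulations with the micrometers probed in experiments, one needs to know the functional form of $\Delta z(r)$ and what sets its amplitude.

Zhang, Ispas, and Kob have determined this function in large molecular dynamics simulations of silica and of lithium, sodium, and potassium trisilicate glasses (LS3, NS3, KS3)~\cite{zik21,zik23}. For the melt-formed surface (MS) they found $(\Delta z)^2\propto\ln r$ up to about 4~nm. For the fracture surface (FS) they found a different law, $\Delta z\propto\ln r$, below 10~nm. Both forms were independent of the alkali species. Since they are fits over about one decade, it is open whether they persist at larger distances.

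For the FS there is a theoretical reason to expect that the fit persists. Ramanathan, Erta\c{s}, and Fisher showed that short-range disorder gives a quasi-static tensile crack the roughness $(\Delta z)^2\propto\ln r$~\cite{ref97}, a result supported by later work~\cite{dalmas,bares}. They also predicted, by dimensional analysis, that residual stresses with $1/r^3$ correlations, such as those of randomly placed defects of finite size, change the logarithm into its square. This means $\Delta z\propto\ln r$, which is the law seen in the simulations. It has since been established that glasses carry frozen stresses with just these correlations~\cite{lemaitre,maier,wittmer}. Residual stresses have also been invoked to explain why the FS of oxide glasses is rougher at low load, but the prefactor was left undetermined~\cite{pallares}.

The MS is described by the theory of J\"ackle and Kawasaki~\cite{jk}, which in its usual form assigns one freezing temperature to all capillary waves. Sarlat \textit{et al.} suggested that this temperature might depend on the wavelength~\cite{sarlat}, and a recent study of silica microspheres discusses the effect qualitatively~\cite{suresh}. The isothermal growth of capillary waves~\cite{zsl} and their attenuation by flow~\cite{bresson} have been studied, but we know of no expression for $\Delta z(r)$ after a general cooling protocol.

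The objective of this work is to derive both correlation functions. Our main result is that the squared logarithm of Ref.~\cite{ref97} does not occur, and that the contribution of the frozen stresses to the remaining logarithm can be calculated exactly. All results are analytical and hold within the linear continuum models stated below. We report no new simulations.

Section~\ref{models} defines the models and lists the published results that we use. Section~\ref{results} contains the derivations and the comparison with the alkali silicates, and Section~\ref{conclusions} gives the conclusions.

\section{Models}\label{models}

The mean surface is the plane $z=0$. We write $\bq=(q_x,q_y)$ for a wave vector in this plane and $\bk=(\bq,k_z)$ for one in space. The spectrum of a stationary field $X$, i.e., the Fourier transform of its covariance, is denoted by $\langle XX^\dagger\rangle_\bq$ or $\langle XX^\dagger\rangle_\bk$. If the height $h$ has the spectrum $S(\bq)$, then
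\begin{equation}
(\Delta z)^2=2\int\frac{d^2q}{(2\pi)^2}\,S(\bq)\,(1-\cos\bq\cdot\mathbf r),
\label{dz}
\end{equation}
with a cutoff at a microscopic wave number $1/a$. Unless stated otherwise the glass is elastically isotropic, with shear modulus $\mu$ and Poisson ratio $0\le\nu<1/2$.

\subsection{Frozen stresses}

Before fracture the glass carries a stationary random stress $\bm\sigma$ of zero mean. To exclude the squared logarithm we assume only that
\begin{equation}
\nabla\cdot\bm\sigma=0,\qquad \sum_{ij}\langle|\sigma_{ij}|^2\rangle_\bk\le s_0
\label{hyp}
\end{equation}
for some constant $s_0$. These are the conditions of mechanical balance and normal fluctuations from which the $1/r^3$ correlations of isotropic glasses follow~\cite{lemaitre}. They also cover the finite-size defects of Ref.~\cite{ref97}. Indeed, a field of stress-free strain $\bm\epsilon$ produces the stress
\begin{equation}
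\bm\sigma(\bk)=-2\mu\Big[P\bm\epsilon P+\frac{\nu}{1-\nu}(P:\bm\epsilon)P\Big],\qquad P=1-\frac{\bk\bk}{k^2},
\label{eigen}
\end{equation}
whose spectrum is bounded whenever that of $\bm\epsilon$ is.

To calculate amplitudes we assume in addition that the glass is statistically isotropic. A balanced stress can be written as $\bm\sigma=\bm\tau+sP/2$, where $\bm\tau=P\bm\tau P$ is traceless. Isotropy leaves one variance for $\bm\tau$ and one for $s$~\cite{lemaitre}. We express them by two temperatures, so that for $k\to0$
\begin{equation}
\langle\sigma_{ij}\sigma_{ln}^*\rangle_\bk=\mu\kB\big[T_\tau(P_{il}P_{jn}+P_{in}P_{jl}-P_{ij}P_{ln})+mT_sP_{ij}P_{ln}\big],
\label{iso}
\end{equation}
with $m=(1+\nu)/(1-\nu)$. The elastic energy density is $[|\bm\tau|^2+s^2/(2m)]/(4\mu)$. Hence $T_\tau=T_s=T_f$ corresponds to the Boltzmann distribution at a fictive temperature $T_f$. That the amplitudes are set by temperature and elastic moduli is known from Refs.~\cite{maier,wittmer}.

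For a Maxwell melt with constant moduli and viscosity $\eta$, the two temperatures follow from the cooling protocol. Here $\dot{\bm\epsilon}$ is the deviator of $\bm\sigma$ divided by $2\eta$, plus thermal noise. By Eq.~(\ref{eigen}), $\bm\tau$ and $s$ relax at the rates $\mu/\eta$ and $m\mu/(3\eta)$. Their variances relax twice as fast, which gives equations of Tool's form~\cite{tool},
\begin{equation}
\dot T_\tau=\frac{2\mu}{\eta}(T-T_\tau),\qquad \dot T_s=\frac{2m\mu}{3\eta}(T-T_s).
\label{tooleq}
\end{equation}
Since $1\le m<3$, both freeze near the glass transition temperature $T_g$.

\subsection{Formation of the fracture surface}

A semi-infinite crack with its front along $x$ advances quasi-statically in the $y$ direction. It is loaded in tension with the stress intensity factor $K$, so that the energy release rate is $\G=(1-\nu)K^2/(2\mu)$. The crack relieves the traction $f_i=\sigma_{iz}(x,y,0)$. This adds a random vector $\bK(x,y)=(K_{\rm I},K_{\rm II},K_{\rm III})$ to the stress intensity factors at the point $x$ when the front is at $y$. By linearity and translational invariance, $\bK(\bq)=W(\bq)\bff(\bq)$ with a $3\times3$ matrix $W$.

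We use four standard results. First, stress intensity factors $\bK$ release the energy $\bK^\dagger\Lambda\bK$ per unit area (Irwin's formula). Second, cutting the whole plane releases the energy $\frac12\bff^\dagger M\bff$ per Fourier mode, where $M$ is the summed surface compliance of the two half-spaces. The matrices are~\cite{lawn,johnson}
\begin{equation}
\Lambda=\frac{{\rm diag}(1-\nu,1-\nu,1)}{2\mu},\qquad
M=\frac{2\,{\rm diag}(1-\nu,1-\nu,1)}{\mu q}.
\label{LM}
\end{equation}
For $M$ the components $(f_z,f_L,f_T)$ are taken along $\mathbf e_z$, $\bq$, and $\mathbf e_z\times\bq$.

Third, a pair of tangential point forces $(F_x,F_y)$, applied at $x'$ a distance $d$ behind the front, gives at $x=x'+X$~\cite{bueckner,gaorice}
\begin{equation}
K_{\rm II}=\frac{\sqrt{2d/\pi^3}}{d^2+X^2}\Big[F_y+2b\,\frac{(d^2-X^2)F_y+2dXF_x}{d^2+X^2}\Big],\qquad b=\frac{\nu}{2-\nu}.
\label{weight}
\end{equation}

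Fourth, a small deflection $h$ of the crack produces the mode II factor $\frac K2(iq_y+A|q_x|)h$, with $A=1-2b=(2-3\nu)/(2-\nu)$~\cite{mgw,lkl}.

The crack follows the path on which the total mode II factor vanishes, up to a random angle $\chi$ due to the material near the front. Thus
\begin{equation}
(iq_y+A|q_x|)\,h=-\frac{2K_{\rm II}}{K}+\chi .
\label{path}
\end{equation}
We assume that the spectrum of $\chi$ is bounded by a constant $D_0$, and call its limit at $q=0$ $D$. Equation~(\ref{path}) is the long-wavelength linear theory of Refs.~\cite{ref97,bares}. It neglects inertia, the nonsingular part of the applied stress, and terms of second order in the disorder.

\subsection{Formation of the melt-formed surface}

The melt is a half-space with uniform temperature $T(t)$, viscosity $\eta(t)$, and surface tension $\gamma(t)$. These are arbitrary positive functions of time. We neglect inertia and gravity. A mode of the height consists of a viscous part and of recoverable parts, $h=v+\sum_n w_n$, which obey
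\begin{equation}
2\eta q\,\dot v=-\gamma q^2h+\xi_0,\qquad
\zeta_n\dot w_n=-\frac{q}{j_n}w_n-\gamma q^2h+\xi_n .
\label{langevin}
\end{equation}
This is the usual representation of a linear viscoelastic liquid by a dashpot in series with Kelvin--Voigt elements. The $\xi_n$ are independent white noises of strength $2\kB T\zeta_n$, with $\zeta_0=2\eta q$. The other frictions $\zeta_n>0$ may depend on time in any way. The compliances $j_n$ are constant, and their sum $J$ is of order $1/\mu$.

The surface is flat and undeformed at $t=0$, as after the cut made in Ref.~\cite{zik23}, and is observed at time $t_e$. An initially equilibrated surface is the limit of a long isothermal hold.

\section{Results and discussion}\label{results}

\subsection{Action of the frozen stresses on a crack}

In this subsection we determine the spectrum of $\bK$. We start with an identity for $W$.

Consider a traction whose Fourier transform is smooth and has compact support away from the line $q_x=0$. Let a straight front move from $y=-\infty$ to $y=+\infty$ without external load. The released energy is $\int dx\,dy\,\bK^\dagger\Lambda\bK$. The final state is the fully cut body, and the elastic energy depends only on the state. Parseval's theorem therefore gives
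\[
\int d^2q\;\bff^\dagger W^\dagger\Lambda W\bff=\frac12\int d^2q\;\bff^\dagger M\bff .
\]
Since $\bff$ can be concentrated near any pair $\pm\bq$ with any complex polarization,
\begin{equation}
W^\dagger\Lambda W=\tfrac12M\qquad(q_x\ne0).
\label{identity}
\end{equation}
This is the energetic form of the Wiener--Hopf factorization by which weight functions are usually constructed~\cite{wm}.

Next we use mechanical equilibrium. It implies $\bm\sigma\mathbf e_z=\bm\sigma P\mathbf e_z$, and $|P\mathbf e_z|^2=q^2/k^2$. The spectrum on a plane is the integral of the bulk spectrum over $k_z$, so that Eq.~(\ref{hyp}) yields
\begin{equation}
\langle|\bff|^2\rangle_\bq\le s_0\int\frac{dk_z}{2\pi}\,\frac{q^2}{q^2+k_z^2}=\frac{s_0\,q}{2}.
\label{fbound}
\end{equation}
Equations~(\ref{LM}) and (\ref{identity}) give $\bK^\dagger\Lambda\bK\le|\bff|^2/(\mu q)$, and hence
\begin{equation}
\langle|K_{\rm II}|^2\rangle_\bq\le\frac{s_0}{1-\nu}.
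\label{Kbound}
\end{equation}
Neither isotropy of the disorder nor Gaussian statistics has been used.

This bound shows where the dimensional argument fails. Stress correlations of order $1/r^3$ allow correlations of $K_{\rm II}$ of order $1/r^2$. In two dimensions such a tail gives a spectrum proportional to $\ln(1/q)$, which would be the source of the second logarithm. However, the coefficient of $\ln(1/q)$ is the angular average of the tail, and Eq.~(\ref{Kbound}) forces this average to vanish.

For a Boltzmann distribution of the stress the result is much sharper. By the principle of minimum complementary energy, the least energy of a balanced field with given traction is $\frac12\bff^\dagger M\bff$. Integrating out the other Gaussian variables thus leaves $\langle\bff\bff^\dagger\rangle_\bq=\kB T_fM^{-1}$. Because $W$ is square and $M$ is positive definite, Eq.~(\ref{identity}) shows that $W$ is invertible and that $WM^{-1}W^\dagger=\frac12\Lambda^{-1}$. We obtain
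\begin{equation}
\langle\bK\bK^\dagger\rangle_\bq=\tfrac12\kB T_f\,\Lambda^{-1}.
\label{white}
\end{equation}
The right-hand side does not depend on $\bq$. Although the stress and the weight functions are both long-ranged, the crack experiences an exactly white noise. The explicit matrices of Eq.~(\ref{LM}) were not needed here, so Eq.~(\ref{white}) also holds for elastically anisotropic solids.

Finally we treat a general isotropic glass, in which $T_\tau$ and $T_s$ may differ. We integrate Eq.~(\ref{iso}) over $k_z/2\pi$. After the substitution $k_z=qu$, the integrand is bounded by $s_0/(1+u^2)$, so the limit $q\to0$ can be taken under the integral. The integrals of $P_{zz}^2$ and of $P_{Lz}^2=P_{LL}P_{zz}$ equal $q/4$, and that of $P_{zz}$ equals $q/2$. The off-diagonal terms vanish or are odd in $k_z$. To leading order this gives
\begin{equation}
\langle|f_z|^2\rangle_\bq=\langle|f_L|^2\rangle_\bq=\frac{\mu\kB T_L\,q}{2(1-\nu)},\qquad
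\langle|f_T|^2\rangle_\bq=\frac{\mu\kB T_\tau\,q}{2},
\label{fspec}
\end{equation}
where $T_L=(T_\tau+mT_s)/(1+m)$.

The Fourier transform in $X$ of the prefactor in Eq.~(\ref{weight}) is $\sqrt{2/(\pi d)}\,e^{-|q_x|d}$. The two angular factors multiply it by $|q_x|d$ and $-iq_xd$, respectively. Integration over $d$ with the phase $e^{-iq_yd}$ gives, with $p=|q_x|+iq_y$,
\begin{align}
K_{\rm II}&=\sqrt{\frac2p}\,\Big[f_y+\frac bp\big(|q_x|f_y-iq_xf_x\big)\Big]\nonumber\\
&=\sqrt{\frac2p}\;\frac{(q_y-ib|q_x|)f_L+(1+b)q_xf_T}{q}.
\end{align}
Using $|p|=q$ and $(1-\nu)(1+b)^2=1-b^2$, we find for $q\to0$
\begin{equation}
\langle|K_{\rm II}|^2\rangle_\bq=\frac{\mu\kB}{1-\nu}\Big[T_L+(T_\tau-T_L)(1-b^2)\frac{q_x^2}{q^2}\Big].
\label{KII}
\end{equation}
For equal temperatures this agrees with Eq.~(\ref{white}), which was obtained without Eq.~(\ref{weight}). The two calculations thus check each other.

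\subsection{Topography of the fracture surface}

We now convert these spectra into heights. By Eq.~(\ref{path}),
\begin{equation}
S_{\rm FS}(\bq)=\frac{N(\bq)}{q_y^2+A^2q_x^2},\qquad N(\bq)=\big\langle|\chi-2K_{\rm II}/K|^2\big\rangle_\bq .
\label{SFS}
\end{equation}
Let $\phi$ be the angle between $\bq$ and the $x$ axis. If $N$ is bounded and tends to $N_0(\phi)$ as $q\to0$, then for every direction of $\mathbf r$
\begin{equation}
\lim_{r\to\infty}\frac{(\Delta z)^2}{\ln r}=\frac1{2\pi^2}\int_0^{2\pi}\frac{N_0(\phi)\,d\phi}{\sin^2\phi+A^2\cos^2\phi}.
\label{limit}
\end{equation}
To see this, write Eq.~(\ref{dz}) in polar coordinates. The range $q<1/r$ contributes a bounded amount. In the range $1/r<q<1/a$ and at fixed $\phi$, replacing $N$ by $N_0$ changes the radial integral by $o(\ln r)$. The integral of $\cos(\bq\cdot\mathbf r)\,dq/q$ stays bounded unless $\bq\perp\mathbf r$, while that of $dq/q$ is $\ln(r/a)$. Dominated convergence in $\phi$ then gives Eq.~(\ref{limit}). The angular integral equals $2\pi/A$ for $N_0=1$ and $2\pi/[A(1+A)]$ for $N_0=\cos^2\phi$.

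Whatever the correlations between $\chi$ and $\bm\sigma$, the triangle inequality and Eq.~(\ref{Kbound}) bound $N$ by a constant. The integrand of Eq.~(\ref{dz}) is nonnegative, so we may apply Eq.~(\ref{limit}) to this constant:
\begin{equation}
\limsup_{r\to\infty}\frac{(\Delta z)^2}{\ln r}\le\frac1{\pi A}\Big(\sqrt{D_0}+\frac2K\sqrt{\frac{s_0}{1-\nu}}\Big)^2 .
\label{nogo}
\end{equation}
Thus no stress field satisfying Eq.~(\ref{hyp}) can produce $\Delta z\propto\ln r$ at large distances, and none can produce a self-affine surface. This disproves the prediction of Ref.~\cite{ref97} for finite-size defects within the linear theory in which it was made. It does not affect the predictions of that work for more slowly decaying correlations, whose spectra are unbounded.

For the exact prefactor we must control the cross term in $N$. We cannot take $\chi$ and $\bm\sigma$ to be independent, since both originate in the same atomic structure. We assume instead that the stress is generated by a statistically isotropic $\bm\epsilon$ through Eq.~(\ref{eigen}). We also assume that $\bm\epsilon$ and $\chi$ are jointly stationary with zero mean and finite variance, and that their values in regions more than $a$ apart are independent.

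Split $\bff$ into the parts generated by the layer $|z|\le a$ and by the rest of the sample. The second part is independent of $\chi$. For the first, note that the coefficients relating $\sigma_{iz}$ to $\bm\epsilon$ in Eq.~(\ref{eigen}) are rational functions of $k_z/q$. They vanish at infinity and have poles only at $\pm i$. Their transforms in $z$ are therefore $\mu q\,e^{-q|z|}$ times polynomials in $q|z|$, and so are uniformly $O(q)$. The layer then contributes $O(q^2)$ to the spectrum of $\bff$ and, by Eq.~(\ref{identity}), $O(q)$ to that of $\bK$. By the Cauchy--Schwarz inequality the cross term is $O(q^{1/2})$, and it drops out of $N_0$.

Inserting Eq.~(\ref{KII}) and $K^2=2\mu\G/(1-\nu)$, we get
\[
N_0(\phi)=D+\frac{2\kB}{\G}\big[T_L+(T_\tau-T_L)(1-b^2)\cos^2\phi\big].
\]
Since $(1-b^2)/(1+A)=1/(2-\nu)$, Eq.~(\ref{limit}) gives the main result of this work:
\begin{equation}
\lim_{r\to\infty}\frac{(\Delta z)^2}{\ln r}=B_{\rm FS}=\frac{2-\nu}{\pi(2-3\nu)}\Big(D+\frac{2\kB\bar T}{\G}\Big),\qquad
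\bar T=\frac{(1-\nu)T_L+T_\tau}{2-\nu}.
\label{main}
\end{equation}
The term $D$ is the known effect of short-range disorder~\cite{ref97,bares}. The second term is the complete effect of the frozen stresses, and $\bar T$ lies between $T_\tau$ and $T_s$. Because $D\ge0$, this term is a lower bound on $B_{\rm FS}$ that no local disorder can cancel. The corresponding $\Delta z$ is proportional to $1/K$. This is the decrease with load proposed in Ref.~\cite{pallares} for residual stresses, now with its coefficient.

For $D=0$ and equal temperatures the spectrum takes a familiar form,
\begin{equation}
S_{\rm FS}(\bq)=\frac{\kB T_f}{(\G/2)\,(q_y^2+A^2q_x^2)} .
\label{capFS}
\end{equation}
Apart from the anisotropy $A$, this is the spectrum of capillary waves frozen at $T_f$, with the fracture energy per face as the surface tension. The crack reproduces it although its faces were never liquid.

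\subsection{Topography of the melt-formed surface}

We first solve Eq.~(\ref{langevin}) without the recoverable parts and then bound their effect. The spectrum $S_0$ of the purely viscous problem obeys
\[
\dot S_0=-\frac{\gamma q}{\eta}S_0+\frac{\kB T}{\eta q}.
\]
We label the times by the length
\begin{equation}
\ell(t)=\int_t^{t_e}\frac{\gamma}{\eta}\,dt',
\end{equation}
which is the scale over which the surface can still level after time $t$. Let $\theta(\ell)$ be the value of $T/\gamma$ at that time. We set $\theta=0$ for $\ell>\ell_0=\ell(0)$. For an initially equilibrated surface $\ell_0=\infty$. The solution is then a Laplace transform,
\begin{equation}
S_0(q)=\frac{\kB}{q}\int_0^\infty\theta(\ell)\,e^{-q\ell}\,d\ell .
\label{S0}
\end{equation}
With the cutoff factor $e^{-aq}$ and the Bessel integral $\int_0^\infty e^{-q\ell}J_0(qr)\,dq=(\ell^2+r^2)^{-1/2}$, Eq.~(\ref{dz}) becomes
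\begin{equation}
(\Delta z)^2=\frac{\kB}{\pi}\int_0^\infty\theta(\ell)\Big[\frac1{\ell+a}-\frac1{\sqrt{(\ell+a)^2+r^2}}\Big]d\ell .
\label{dzMS}
\end{equation}
The logarithmic slope has a finite limit for $a\to0$:
\begin{equation}
B_{\rm MS}(r)=\frac{d(\Delta z)^2}{d\ln r}=\frac{\kB}{\pi}\int_0^\infty\frac{\theta(ru)\,du}{(1+u^2)^{3/2}} .
\label{BMS}
\end{equation}
For constant $\theta$ this is the classical value $\kB T/(\pi\gamma)$~\cite{jk,sarlat}.

To bound the viscoelastic correction, let $\|X\|^2$ be the spectrum of $X$ at the given $q$. Define $H=\sup_t\|h\|$, $\varepsilon=\gamma_{\max}Jq$, and $\hat S=\kB\theta_{\max}/q^2$, where the maxima are taken over the history. Equation~(\ref{S0}) shows that $S_0\le\hat S$ at all times.

Split $w=\sum_nw_n$ into the part $w'$ driven by the noises $\xi_n$ and the part $w''$ driven by $-\gamma q^2h$. The noise-driven part of $w_n$ has a variance that relaxes toward $\kB Tj_n/q$, and these parts are independent. The other part of $w_n$ is an average of $-\gamma qj_nh$ over the past, with positive weights of total mass at most one. Therefore
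\[
\|w'\|^2\le\frac{\kB T_{\max}J}{q}\le\varepsilon\hat S,\qquad \|w''\|\le\varepsilon H .
\]
Let $v_0$ be the viscous solution and $\lambda=\gamma q/(2\eta)$. The first of Eqs.~(\ref{langevin}) gives $h=v_0+Rw$, where
\[
(Rw)(t)=w(t)-\int_0^t\lambda(t')\,e^{-\int_{t'}^t\lambda}\,w(t')\,dt',\qquad \|Rw\|\le2\sup_t\|w\| .
\]
Since $v_0$ and $w'$ are independent, $Y=v_0+Rw'$ satisfies $0\le\|Y\|^2-S_0\le4\varepsilon\hat S$. Moreover $\|h-Y\|\le2\varepsilon H$. For $\varepsilon<1/2$ both $H$ and $\|Y\|$ are thus at most $H_*=[(1+4\varepsilon)\hat S]^{1/2}/(1-2\varepsilon)$. It follows that $\|h\|^2$ and $\|Y\|^2$ differ by at most $4\varepsilon H_*^2$, and so
\begin{equation}
|S_{\rm MS}-S_0|\le4\varepsilon\Big[1+\frac{1+4\varepsilon}{(1-2\varepsilon)^2}\Big]\hat S\le10\,\varepsilon\hat S\qquad(\varepsilon\le0.05).
\label{error}
\end{equation}
This holds for every cooling rate and every set of relaxation times. In silicates $\gamma J$ is of order $0.01$~nm, so the bound is a few percent of $\hat S$ at a wavelength of 10~nm and decreases at longer wavelengths.

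Equation~(\ref{BMS}) has three consequences. The first two follow from the moments of its kernel,
\begin{equation}
\int_0^\infty\frac{u^\alpha\,du}{(1+u^2)^{3/2}}=\frac1{\sqrt\pi}\,\Gamma\Big(\frac{1+\alpha}2\Big)\Gamma\Big(1-\frac\alpha2\Big).
\label{mellin}
\end{equation}

First, the surface determines the function $\theta(\ell)$. Suppose that two bounded functions $\theta$ give the same $B_{\rm MS}$ on some interval. Since $B_{\rm MS}$ is analytic for $r>0$, they give the same $B_{\rm MS}$ everywhere. Equation~(\ref{BMS}) is a convolution in $\ln r$, and Eq.~(\ref{mellin}) has no zeros for imaginary $\alpha$. By Wiener's Tauberian theorem the two functions agree almost everywhere. In particular, an exact logarithm on any interval requires that $T/\gamma$ be constant as long as the melt flows, i.e., an instantaneous quench from equilibrium. If an equilibrated melt is cooled so that $T/\gamma$ decreases, then $\theta$ increases with $\ell$ and $(\Delta z)^2$ is convex in $\ln r$.

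Second, each distance has its own freezing point. Differentiating the logarithm of Eq.~(\ref{mellin}) at $\alpha=0$ shows that $\ln u$ has mean $-\ln2$ and variance $\pi^2/6$. For a smooth $\theta$, Taylor's theorem gives
\begin{equation}
\Big|\frac{\pi}{\kB}B_{\rm MS}(r)-\theta\Big(\frac r2\Big)\Big|\le\frac{\pi^2}{12}\,\sup\Big|\frac{d^2\theta}{d(\ln\ell)^2}\Big| .
\label{rule}
\end{equation}
The slope at distance $r$ therefore records $T/\gamma$ at the moment when $\ell=r/2$.

Third, the surface freezes before the bulk. For constant $\gamma$, Eq.~(\ref{S0}) reads $S_0=\kB T_{\rm MS}(q)/(\gamma q^2)$ with
\begin{equation}
T_{\rm MS}(q)=\int_0^\infty T(\ell=u/q)\,e^{-u}\,du .
\label{TMS}
\end{equation}
For monotonic cooling from equilibrium this is a decreasing function of $q$. Integrating Eq.~(\ref{tooleq}) gives exactly $T_\tau=T_{\rm MS}(2\mu/\gamma)$. In silicates $2\mu/\gamma$ exceeds $100$~nm$^{-1}$, so all physical capillary waves freeze above $T_\tau$.

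To estimate the size of this effect, take $\eta\propto e^{E/T}$ and let $1/T$ grow linearly in time, so that $\ell\propto e^{-E/T}$. In Eq.~(\ref{TMS}) the geometric mean of $u$ is $0.56$. Keeping the leading term there and in Eq.~(\ref{rule}), we get $B_{\rm MS}\approx\kB T(r)/(\pi\gamma)$ with
\begin{equation}
\frac1{T(r)}\approx\frac1{T_\tau}-\frac1E\ln\frac{1.78\,\mu r}{\gamma},
\label{arrh}
\end{equation}
as long as $T(r)$ is below the starting temperature. For the representative laboratory values $E/T_\tau=80$ and $\gamma/\mu=0.012$~nm, the slope exceeds $\kB T_\tau/(\pi\gamma)$ by about 10\% at 10~nm and 17\% at 1~$\mu$m. The uncertainty of about 15\% in Ref.~\cite{sarlat} is too large to resolve this drift.

\subsection{Influence of the modifiers}

We finally compare these results with the simulations of Ref.~\cite{zik23}. The numbers in this subsection are estimates.

For the FS, the composition enters Eq.~(\ref{main}) only through $\nu$, $D$, and $\bar T/\G$. The scaling law is therefore the same for all modifiers. For $\bar T=1400$~K and the typical values $\nu=0.25$ and $\G=8$~J/m$^2$, the frozen stresses contribute $0.002$~nm$^2$ to $B_{\rm FS}$. The simulated FS have a roughness above $0.6$~nm, which implies a slope about a hundred times larger. Thermally frozen stresses thus cannot explain the roughness of these surfaces or its increase with alkali size. That must come from the region near the front or from the high speed of the simulated cracks. The bound is more relevant for slow fracture: At $\G=1.5$~J/m$^2$ it is about $0.01$~nm$^2$, half the slope measured for the MS of silica~\cite{sarlat}.

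The fit $\Delta z\propto\ln r$ below 10~nm is compatible with Eq.~(\ref{main}). As an illustration, take $N\propto\exp[-a(q_y^2+A^2q_x^2)^{1/2}]$ in Eq.~(\ref{SFS}). In the direction of propagation Eq.~(\ref{dz}) then gives
\begin{equation}
(\Delta z)^2=B_{\rm FS}\,\ln\frac{1+\sqrt{1+r^2/a^2}}2 .
\end{equation}
For $r/a=1$, 2, 4, 8, and 16, the ratio $\Delta z/\sqrt{B_{\rm FS}}$ is $0.43$, $0.69$, $0.97$, $1.23$, and $1.46$. These values are linear in $\ln r$ to within 1\% of the largest one, because $\Delta z$ has an inflection point in this range. A single logarithm can thus mimic its square over more than a decade, e.g., from $0.3$ to 5~nm.

For the MS, the modifier enters through the viscosity as well as the surface tension. Ref.~\cite{zik23} uses $\gamma=0.312$, $0.278$, and $0.218$~J/m$^2$ for LS3, NS3, and KS3. The melts were cooled from 2000, 2000, and 2200~K, and $T_g\approx1400$~K. For $a\ll r\ll\ell_0$ we therefore expect slopes in the ranges $0.020$--$0.028$, $0.022$--$0.032$, and $0.028$--$0.044$~nm$^2$, respectively.

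In that work the estimate $\sqrt{\kB T_g/\gamma}$ exceeded the simulated roughness by about 20\%, and relaxation below $T_g$ was proposed as the reason. Equation~(\ref{TMS}) shows that viscous flow cannot provide such relaxation. A mobile surface layer could, but it is not needed to explain the gap. The estimate omits the standard factor $[\ln(\lambda_{\max}/\lambda_{\min})/2\pi]^{1/2}$~\cite{sarlat}, which is $0.79$ for wavelengths between $0.5$ and 25~nm.

The simulated MS also started from a flat cut, so that $\ell_0$ is finite. Equation~(\ref{BMS}) then implies
\begin{equation}
B_{\rm MS}(r)\le\frac{\kB\theta_{\max}}{\pi}\,\frac{\ell_0}{\sqrt{\ell_0^2+r^2}},
\end{equation}
and $\Delta z$ saturates even in an infinite sample. The melts spent about 3~ns near their starting temperature. To reach $q\ell_0\approx1$ for a wavelength of 30~nm in this time, the viscosity must be below about $0.2$~Pa\,s. The viscosity is not given in Ref.~\cite{zik23}, so we cannot decide whether the flattening near 4~nm is kinetic or due to the box size. Varying the holding time at fixed box size would settle this.

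\section{Conclusions and outlook}\label{conclusions}

We have derived the height correlations of the two types of glass surface from linear continuum mechanics. Within this framework we find the following.

\begin{enumerate}
\item[(i)] Balanced stresses with normal fluctuations cannot make $(\Delta z)^2$ of a quasi-static tensile crack grow faster than $\ln r$, Eq.~(\ref{nogo}). The squared logarithm predicted for $1/r^3$ stress correlations is absent.
\item[(ii)] Stresses frozen at one fictive temperature act on a planar crack as a white noise of covariance $\frac12\kB T_f\Lambda^{-1}$, for any elastic anisotropy.
\item[(iii)] The prefactor of the logarithm is given by Eq.~(\ref{main}). Its frozen-stress part is a lower bound fixed by the fictive temperatures, the energy release rate, and the Poisson ratio.
\item[(iv)] The MS obeys Eq.~(\ref{dzMS}) for any thermal history, up to the error in Eq.~(\ref{error}). Its slope at distance $r$ records $T/\gamma$ at the time when the remaining leveling length was $r/2$.
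\item[(v)] The form of both laws is independent of the modifier, which enters only through the material parameters.
\end{enumerate}

We have not calculated the local term $D$, which is expected to dominate the FS of the alkali silicates and requires atomistic input. Fast cracks, nonlinear terms, and enhanced surface mobility also lie outside our models. A direct test of the mechanism needs no fracture simulation: Equation~(\ref{fspec}) predicts that the spectrum of the traction on any plane through a quenched glass vanishes linearly in $q$, with a known slope.

\end{document}
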